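\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\gap}{\mathrm{gap}}

\begin{document}

\title{Logarithmic Welfare Guarantees\\ without Single Crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
An item is sold to one of $n$ bidders with interdependent values. Under
$c$-single crossing, a bidder's signal moves any other value at most $c$ times as
much as her own. For general signal spaces, the best known truthful approximation
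to welfare has been the factor $2c^{3/2}\sqrt n$ of Eden, Feldman, Fiat, and
Goldner (2018). We show that no polynomial loss in $n$ is necessary: for $c\le n$,
a prior-free, universally ex post truthful auction achieves the factor
$c(1+\ln(n/c))$. It samples a set of bidders and selects the one whose rivals are
weakest when her signal is removed. The allocation rule remains monotone, with the
same guarantee, for partially ordered signals and under a weaker condition on
values. In that larger class we prove that the guarantee is optimal up to a factor
$O(\log\log n)$ for every fixed $c$.
\end{abstract}

\noindent{\small\textbf{JEL---} D44, D47, D82}

\newpage

\section{Introduction}\label{sec:introduction}

In many auctions, what an item is worth to one bidder depends on what the others
know. Oil companies hold separate geological surveys of the same tract, and
telecommunication firms hold separate forecasts of demand for the same spectrum.
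The classical theory of efficient auctions for such markets rests on single
crossing, which requires each bidder's information to matter at least as much to
her as to anyone else. This requirement is easily violated. A small firm may own
a survey that is worth more to a large competitor than to itself. An efficient
auction would then take the item away from the small firm when it reports good
news, and no payment rule can make such a report optimal.

\citet{EFFG18} asked how much welfare can be saved when single crossing fails by
a bounded factor. Their condition, $c$-single crossing, allows a signal to move
the value of another bidder up to $c$ times as much as the value of its owner.
They showed that a loss of order $c$ is unavoidable, and they gave a randomized
truthful auction for $n$ bidders that loses a factor of at most
$2c^{3/2}\sqrt n$. Better guarantees have since required concave or submodular
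values, or a bounded number of possible signals. The general question has
remained open: does a bounded failure of single crossing force a welfare loss
that is polynomial in the number of bidders?

We answer this question in the negative. Theorem~\ref{thm:main} gives a truthful
auction whose approximation factor is
\[
  \alpha(n,c)=\sum_{\ell=1}^{n}\min\Big\{1,\frac c\ell\Big\},
\]
which is at most $c(1+\ln(n/c))$ when $c\le n$. The dependence on $n$ falls from
a square root to a logarithm, and the dependence on $c$ becomes linear. With $100$
bidders and $c=2$, the guarantee improves from about $57$ to less than $10$. The
auction uses no prior, and truthful reporting is an ex post equilibrium for every
outcome of its randomization.

Our analysis starts from a benchmark with private values. In a second-price
auction, the winner keeps the gap between the two highest values. This gap may be
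zero. If the auction is held among a suitably sampled set of bidders, however, the
expected gap is a logarithmic fraction of the highest value in the whole market.

We then turn this gap into welfare under interdependence. For each sampled bidder,
we set her signal to its lowest level and compute the highest value among her
sampled rivals. The item goes to the bidder for whom this number is smallest. A
higher report leaves her own number unchanged and can only raise the numbers of the
others, so the rule is monotone. The winner need not have the highest value. But
she can displace the highest-value bidder only if her signal accounts for that
bidder's entire lead. By $c$-single crossing, such an influential signal is also
valuable to its owner, and the winner's value is at least $1/c$ times the gap.

The argument uses little of the model. Signals need only be partially ordered, and
it suffices that a bidder's total influence on any value is at most $c$ times her
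own value. Theorem~\ref{thm:lower} shows that in this generality every monotone
allocation rule loses a factor $\Omega(c\log n/\log\log n)$ in some environment,
for fixed $c$. This lower bound uses set-valued signals. For one-dimensional
signals we rule out a polynomial loss, but we do not determine the optimal
dependence on $n$.

We close with a refinement and two applications. A second auction replaces $n$ in
the guarantee by the number of bidders whose values are within a factor of two of
the highest. The logarithmic guarantee also extends to the sale of several
identical units, and to allocation without money among agents who can withhold
evidence.

\subsection{Literature}\label{sec:literature}

The model of interdependent values is that of \citet{MW82}. Efficient auctions
under single crossing are developed by \citet{Maskin92} and \citet{DM00}, and
\citet{JM01} show that efficiency is generally unattainable with multidimensional
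signals. We use the standard link between ex post incentive compatibility and
monotone allocation rules \citep{RT16}.

The closest paper is \citet{EFFG18}, which introduces $c$-single crossing. It gives
a deterministic $(n-1)c$-approximation and a universally truthful
$2c^{3/2}\sqrt n$-approximation. It also obtains the factor $c$ with two bidders or
two signals per bidder, and the factor $2c$ with concave values. \citet{Feldman26}
obtains universally truthful guarantees that are independent of $n$ when the number
of signals per bidder is bounded. These results for special cases are not implied
by ours. For unrestricted signal spaces, we know of no earlier improvement on the
order $\sqrt n$.

A second line of work replaces single crossing by submodularity over signals.
\citet{EFFGK19} obtain a constant approximation by allowing only a random subset of
the bidders to win. Evaluating a bidder's rivals with her signal set to zero is a
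familiar device in this line \citep{EGZ22,EFGMM23}. In particular, \citet{LSZ22}
make a bidder's winning probability proportional to the difference between the
optimal welfare and the highest rival value without her signal. They need
submodularity for these probabilities to sum to at most one. We use the same
statistic only to rank the bidders, which is feasible for arbitrary monotone values.

Our benchmark belongs to the literature on money burning. \citet{HR08} show that
with private values a truthful auction can leave the bidders a logarithmic fraction
of the optimal welfare as surplus; see \citet{Ezra26} for recent work on this
topic. The sampling identity that we use expresses the efficiency of the value of
\citet{Shapley53}, and we claim no novelty for it. What we add is the reduction
from welfare with interdependent values to surplus with private values. Finally,
our lower bound borrows a standard construction from graph theory, the mod-2
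homology cover (see, e.g., \citealp{AGS12}).

\section{Model}\label{sec:model}

\paragraph{Primitives}
There is one item and a set $[n]=\{1,\dots,n\}$ of bidders, with $n\ge2$. Bidder $i$
privately observes a signal $s_i$ in a partially ordered set $S_i$ with a least
element $0$. Signals are \emph{one-dimensional} if each $S_i$ is a subset of $\R_+$,
finite or infinite, with the usual order. This is the standard case and our main
interest.

Bidder $i$ values the item at $v_i(s)\ge0$, where $s=(s_1,\dots,s_n)$. The functions
$v_i$ are publicly known and nondecreasing in every signal. We write
\[
  s^{j}=(0,s_{-j})
  \qquad\text{and}\qquad
  \OPT(s)=\max_{i}v_i(s)
\]
for the profile with $j$'s signal removed and for the optimal welfare. Throughout,
$c\ge1$.

\begin{assumption}[$c$-Single Crossing]\label{as:sc}
Signals are one-dimensional, and for all bidders $i,j$, all profiles $s$, and all
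$s_j'\ge s_j$,
\[
  v_i(s_j',s_{-j})-v_i(s)\le c\,\big(v_j(s_j',s_{-j})-v_j(s)\big).
\]
\end{assumption}

Our positive results use only the following condition.

\begin{assumption}[Bounded Influence]\label{as:bi}
For all bidders $i,j$ and all profiles $s$,
\[
  v_i(s)-v_i(s^{j})\le c\,v_j(s).
\]
\end{assumption}

Assumption~\ref{as:sc} implies Assumption~\ref{as:bi}: apply it to the increase of
$j$'s signal from $0$ to $s_j$, and use $v_j(s^j)\ge0$.

\paragraph{Reports and Mechanisms}
An allocation rule maps reported signals to winning probabilities $x_i(s)\ge0$ with
$\sum_i x_i(s)\le1$. It is \emph{monotone} if each $x_i$ is nondecreasing in $s_i$.
It is an \emph{$\alpha$-approximation} if
\[
  \sum_{i}x_i(s)\,v_i(s)\ge \OPT(s)/\alpha\qquad\text{for every profile }s.
\]
A mechanism adds expected payments $p_i(s)$. It is \emph{truthful} if, for all $i$,
$s$, and $s_i'$,
\[
  x_i(s)v_i(s)-p_i(s)\ \ge\
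  \max\big\{0,\ x_i(s_i',s_{-i})v_i(s)-p_i(s_i',s_{-i})\big\}.
\]
Thus truthfulness combines ex post incentive compatibility with individual
rationality. A mechanism is \emph{universally truthful} if it is a lottery, drawn
independently of the reports, over deterministic truthful mechanisms.

The next lemma is standard \citep{RT16}. Its proof, like all omitted proofs, is in
the appendix.

\begin{lemma}\label{lem:implement}
Suppose that signals are one-dimensional.
\begin{enumerate}
\item A deterministic monotone allocation rule is truthful when losers pay nothing
and a winner $i$ pays $\inf\{v_i(t,s_{-i}):x_i(t,s_{-i})=1\}$.
\item If each $v_i$ is strictly increasing in $s_i$, the allocation rule of every
truthful mechanism is monotone.
\end{enumerate}
\end{lemma}

\subsection{An Example}\label{sec:example}

A variant of an example of \citet{EFFG18} shows the conflict between welfare and
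monotonicity. Let $S_i=\{0,1\}$ and
\[
  v_i(s)=\frac{s_i}{c}+\prod_{j\ne i}s_j .
\]
Assumption~\ref{as:sc} holds. When bidder $i$ alone has the low signal, her value
is $1$ and every other value is $1/c$. In a truthful mechanism she must keep her
winning probability when her signal rises, and all $n$ such profiles lead to the
same profile $(1,\dots,1)$. Hence some bidder wins with probability at most $1/n$
when she alone has the low signal, and welfare there is at most $1/n+1/c$. No
truthful mechanism therefore has an approximation factor below $\min\{c,n\}/2$.

\section{Analysis}\label{sec:analysis}

\subsection{Private Values Benchmark}

Fix a profile $s$, and treat the numbers $v_i(s)$ for the moment as private values.
For a nonempty set $A$ of bidders, let $\gap(A)$ be the highest value in $A$ minus
the second-highest, where the latter is $0$ if $|A|=1$. This is the winner's surplus
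in a second-price auction among $A$. Let $A_\ell$ be a uniformly random set of
$\ell$ bidders, and define
\[
  \mu_\ell=\E\Big[\max_{i\in A_\ell}v_i(s)\Big],\qquad \mu_0=0 .
\]

\begin{proposition}\label{prop:benchmark}
For every $\ell\in[n]$, we have $\E[\gap(A_\ell)]=\ell\,(\mu_\ell-\mu_{\ell-1})$.
\end{proposition}

The increments $\mu_\ell-\mu_{\ell-1}$ sum to $\mu_n=\OPT(s)$. Suppose that the
sample size $\ell$ is drawn with probability $1/(\ell H_n)$, where
$H_n=\sum_{\ell\le n}1/\ell$. Then the expected gap is exactly $\OPT(s)/H_n$,
whatever the values are. It therefore suffices to find, for each fixed sample, a
monotone rule whose winner has a value comparable to the gap.

\subsection{Truthful Mechanism}

\paragraph{Weakest-Rivals Rules}
We define the rule with general scores, which are needed in
Section~\ref{sec:competition}.

\begin{definition}\label{def:rule}
Fix a nonempty set $A$ of bidders. For each $i\in A$, fix a nondecreasing
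\emph{score function} $\varphi_i$ from $\R_+$ to a common totally ordered set. If
$|A|=1$, the \emph{weakest-rivals rule} gives the item to the only member of $A$.
Otherwise it computes
\begin{equation}\label{eq:rival}
  r_j(s)=\max_{i\in A\setminus\{j\}}\varphi_i\big(v_i(s^{j})\big)
  \qquad\text{for each }j\in A
\end{equation}
and gives the item to the bidder with the smallest $r_j(s)$, breaking ties by
smallest index. The rule is \emph{plain} if $\varphi_i(z)=z$ for all $i$.
\end{definition}

Bidders outside $A$ cannot win, but their reported signals enter all the values in
\eqref{eq:rival}. The first property of the rule requires neither assumption.

\begin{lemma}\label{lem:monotone}
Every weakest-rivals rule is monotone.
\end{lemma}

The second property says that a bidder who displaces the leader must be responsible
for the leader's advantage.

\begin{lemma}\label{lem:winner}
Let $w$ win under a weakest-rivals rule at $s$, and let $t\in A$ maximize
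$\varphi_t(v_t(s))$. If $w\ne t$, then
\begin{equation}\label{eq:pivotal}
  \varphi_t\big(v_t(s^{w})\big)\le\max_{i\in A\setminus\{t\}}\varphi_i\big(v_i(s)\big).
\end{equation}
Consequently, under Assumption~\ref{as:bi}, the winner of the plain rule satisfies
$v_w(s)\ge\gap(A)/c$.
\end{lemma}

\paragraph{The Sampling Auction}
Proposition~\ref{prop:benchmark} and Lemmas~\ref{lem:monotone} and~\ref{lem:winner}
already give a monotone $cH_n$-approximation, and that rule does not depend on $c$.
When $c$ is known we can do slightly better, because a sample of at most $c$ bidders
is served well enough by a lottery.

Let $m=\min\{\lfloor c\rfloor,n\}$ and $\alpha=\alpha(n,c)$, so that
$\alpha=m+\sum_{\ell=m+1}^{n}c/\ell$. The \emph{sampling auction} has three steps.
\begin{enumerate}
\item Draw a sample size. It equals $1$ with probability $m/\alpha$, and it equals
$\ell$ with probability $c/(\ell\alpha)$ for each $\ell$ with $m<\ell\le n$.
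\item Draw a uniformly random set $A$ of that size.
\item Allocate by the plain weakest-rivals rule for $A$. With one-dimensional
signals, charge the payment in Lemma~\ref{lem:implement}.
\end{enumerate}

\begin{theorem}[Logarithmic Approximation]\label{thm:main}
Under Assumption~\ref{as:bi}, the allocation rule of the sampling auction is a
lottery over deterministic monotone rules and is an $\alpha(n,c)$-approximation.
Moreover,
\[
  \alpha(n,c)\le c\Big(1+\ln\frac nc\Big)\quad\text{if }c\le n,
  \qquad
  \alpha(n,c)=n\quad\text{if }c\ge n .
\]
In particular, under $c$-single crossing the sampling auction is a universally
truthful $\alpha(n,c)$-approximation.
\end{theorem}

To see why the rule works, consider what goes wrong with the efficient rule. The
current leader may report a higher signal, lift a rival above herself, and lose the
item. The weakest-rivals rule lets her keep it. The price of this concession is that
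the item may also go to a low-value bidder whose signal happens to decide a close
race. Such a bidder has little influence, so she can decide only races that are very
close. Sampling makes the race wide enough, often enough.

\paragraph{Computation.}
Finding the winner takes at most $n(n-1)$ evaluations of the value functions. With
finite one-dimensional signal spaces, binary search finds the payment of the winner
$w$ with $O(n^2\log(1+|S_w|))$ evaluations.

\paragraph{Relation to money burning.}
Lemma~\ref{lem:winner} compares two different objectives. The welfare of the
weakest-rivals rule is at least $1/c$ times the bidder surplus of a second-price
auction with the same realized values. The logarithm in Theorem~\ref{thm:main} is
thus the one that separates surplus from welfare in \citet{HR08}.

\section{Properties and Comparative Analysis}\label{sec:properties}

\subsection{Limits of Monotone Rules}\label{sec:limits}

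By Section~\ref{sec:example}, the factor $c$ in Theorem~\ref{thm:main} cannot be
avoided. We now show that, in the generality in which the theorem holds, nearly all
of the logarithm is needed as well. Signals are \emph{set-valued} if each $S_i$
consists of all subsets of a finite set, ordered by inclusion.

\begin{theorem}[Lower Bound]\label{thm:lower}
For every $c\ge1$ and $n\ge3$, there is an environment with $n$ bidders, set-valued
signals, and positive values satisfying Assumption~\ref{as:bi} in which every
monotone allocation rule, randomized or not, has approximation factor at least
\[
  \frac c2\left\lfloor\frac{\ln(n/2)}{\ln(3c\ln^2 n)}\right\rfloor .
\]
\end{theorem}

For fixed $c$, this matches Theorem~\ref{thm:main} up to a factor $O(\log\log n)$.

The construction stacks many layers of the example in Section~\ref{sec:example}.
Bidders occupy depths $0,\dots,D$. Each depth holds $R$ times as many bidders as the
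previous one, and values fall by one from each depth to the next. When a bidder at
depth $d$ raises her signal, she reaches a profile at which any bidder from depth
$d+1$ could take her former place by lowering her own signal. Monotonicity makes all
these bidders share one unit of probability. On average, then, each depth other than
the last receives probability at most $1/R$.

The main work is to keep influence bounded. We let a bidder's signal record the
moves that she has made. We then show that pushing one bidder down by $k$ depths
requires at least $k$ different bidders to give up part of their signals.

Theorem~\ref{thm:lower} does not apply to one-dimensional signals. It shows that a
guarantee of order $o(\log n/\log\log n)$ for that case would have to use the total
order on signals or the full strength of Assumption~\ref{as:sc}.

\subsection{The Number of Serious Competitors}\label{sec:competition}

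The guarantee of the sampling auction worsens when bidders are added, even if their
values are negligible. A different choice of scores removes this effect. Let
\[
  \kappa(s)=\big|\{i: v_i(s)\ge \OPT(s)/2\}\big| .
\]
The \emph{rounding auction} draws $\theta$ uniformly from $[0,1)$ and, independently,
a uniformly random permutation $\rho$ of $[n]$. It applies the weakest-rivals rule
with $A=[n]$ and the lexicographically ordered scores
\[
  \varphi_i(z)=\big(\lfloor\log_2 z-\theta\rfloor,\ \rho(i)\big),
\]
where the first coordinate is $-\infty$ at $z=0$. With one-dimensional signals it
charges the payment in Lemma~\ref{lem:implement}.

\begin{proposition}\label{prop:rounding}
The allocation rule of the rounding auction is a lottery over deterministic monotone
rules, and the auction is universally truthful with one-dimensional signals. Under
Assumption~\ref{as:bi}, its expected welfare at every profile $s$ is at least
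\[
  \frac{\OPT(s)}{9c\,\ln(2\kappa(s))}.
\]
\end{proposition}

The auction depends on neither $c$ nor $\kappa(s)$. At any profile with a bounded
number of serious competitors it loses only a factor $O(c)$, however many other
bidders hold relevant information.

\section{Applications}\label{sec:applications}

\subsection{Selling Several Units}

Suppose that the seller has $k\le n$ identical units and that each bidder wants at
most one. The optimal welfare is the sum of the $k$ highest values. Assign each
bidder independently and uniformly to one of $k$ groups. In every nonempty group,
sell one unit by the sampling auction among its members, using the reports of all
$n$ bidders to compute values.

\begin{proposition}\label{prop:units}
Under $c$-single crossing, this mechanism is universally truthful, and its expected
welfare is at least a fraction $(1-1/e)/\alpha(n,c)$ of the optimum at every profile.
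\end{proposition}

\subsection{Allocation with Hard Evidence}

Suppose that an agency awards one grant and cannot charge the applicants. Each
applicant holds a set of verifiable findings, which may raise the merit of her own
project and of competing projects. As in \citet{GL86}, reports are partially
verifiable: an applicant may submit any subset of what she holds. She cares only
about her chance of winning, and the agency cares about the merit $v_i(s)$ of the
funded project.

Signals here are set-valued. Full disclosure is a dominant strategy exactly when
$x_i(s)\ge x_i(s_i',s_{-i})$ for all $i$, $s$, and $s_i'\subseteq s_i$, which is
monotonicity. Theorems~\ref{thm:main} and~\ref{thm:lower} therefore apply directly.

\begin{corollary}\label{cor:evidence}
Fix $c\ge1$, and consider rules without payments under which full disclosure is a
dominant strategy. Over evidence environments satisfying Assumption~\ref{as:bi}, the
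best approximation factor that such rules can guarantee is $O(c\log n)$ and
$\Omega(c\log n/\log\log n)$.
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

When single crossing fails by a factor $c$, a universally truthful auction can limit
the welfare loss to a factor $O(c\log n)$, with no restriction on the curvature of
values or the number of signals. The auction ranks bidders by how weak their rivals
would be without their information. This ranking is always monotone, and it departs
from efficiency only in favor of a bidder whose influence shows that her own value
is at least a $1/c$ share of the leader's advantage.

Two questions are not resolved here. The first is the exact dependence on $n$ for
one-dimensional signals, where our lower bound does not apply. The second is whether
a deterministic prior-free auction can achieve a factor sublinear in $n$, since our
analysis relies on randomization to avoid close races.

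\clearpage
\appendix
\section{Missing Proofs}

\subsection{Truthful Mechanism}

\begin{proof}[Proof of Lemma~\ref{lem:implement}]
For part 1, fix $i$ and $s_{-i}$, and let $W$ be the set of reports with which $i$
wins. If $W$ is empty, every report gives her utility zero. Otherwise every report
in $W$ gives her $v_i(s)-p$, where $p=\inf_{t\in W}v_i(t,s_{-i})$, and every other
report gives her zero. If $s_i\in W$, then $v_i(s)\ge p$. If $s_i\notin W$, then
monotonicity and the total order imply that every $t\in W$ exceeds $s_i$, so
$v_i(s)\le p$. In both cases the true report is optimal and yields nonnegative
utility.

For part 2, let $s'=(s_i',s_{-i})$ with $s_i'>s_i$. Adding the two incentive
constraints between $s$ and $s'$ gives
\[
  \big(x_i(s')-x_i(s)\big)\big(v_i(s')-v_i(s)\big)\ge0 .
\]
The second factor is positive, so $x_i(s')\ge x_i(s)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:benchmark}]
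Delete a uniformly random member of $A_\ell$. The remaining set is a uniformly random
set of $\ell-1$ bidders. Let $t$ be the highest-value member of $A_\ell$, with ties
broken by index. With probability $1/\ell$ the deleted member is $t$, and the highest
value falls by $\gap(A_\ell)$. Otherwise the highest value does not change. Taking
expectations gives $\mu_\ell-\mu_{\ell-1}=\E[\gap(A_\ell)]/\ell$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:monotone}]
The rule is constant if $|A|=1$. Otherwise let $w$ win at $s$, and let
$s'=(s_w',s_{-w})$ with $s_w'\ge s_w$. The quantity $r_w$ does not depend on $w$'s
signal, so $r_w(s')=r_w(s)$. For every other $j\in A$, monotonicity of the values and
the score functions gives $r_j(s')\ge r_j(s)$. Hence each inequality $r_w\le r_j$ or
$r_w<r_j$ that holds at $s$ also holds at $s'$. Since ties are broken in a fixed
order, $w$ wins at $s'$.
\end{proof}

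\begin{proof}[Proof of Lemma~\ref{lem:winner}]
If $w\ne t$, then
\[
  \varphi_t\big(v_t(s^{w})\big)\ \le\ r_w(s)\ \le\ r_t(s)\ \le\
  \max_{i\in A\setminus\{t\}}\varphi_i\big(v_i(s)\big).
\]
The first inequality holds because $t\in A\setminus\{w\}$, the second because $w$
wins, and the third because $s^t\le s$. This proves \eqref{eq:pivotal}.

Now consider the plain rule. If $w=t$, then $v_w(s)\ge\gap(A)\ge\gap(A)/c$. If
$w\ne t$, then \eqref{eq:pivotal} and Assumption~\ref{as:bi} give
\[
  \gap(A)=v_t(s)-\max_{i\in A\setminus\{t\}}v_i(s)
  \ \le\ v_t(s)-v_t(s^{w})\ \le\ c\,v_w(s). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sample is independent of the reports. For each sample the rule is deterministic,
and it is monotone by Lemma~\ref{lem:monotone}.

Fix $s$, and let $w$ be the random winner. With sample size $1$, her expected value
is $\mu_1$. With sample size $\ell>m$, Lemma~\ref{lem:winner} and
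Proposition~\ref{prop:benchmark} show that it is at least
$\ell(\mu_\ell-\mu_{\ell-1})/c$. Also $m\mu_1\ge\mu_m$, because the sum of $m$
nonnegative numbers is at least their maximum. Therefore
\[
  \alpha\cdot\E[v_w(s)]
  \ \ge\ m\mu_1+\sum_{\ell=m+1}^{n}(\mu_\ell-\mu_{\ell-1})
  \ \ge\ \mu_n=\OPT(s).
\]

If $c\ge n$, every term of $\alpha(n,c)$ equals one. If $c\le n$, then, since
$\min\{1,c/z\}$ is nonincreasing in $z$,
\[
  \alpha(n,c)\le\int_0^n\min\{1,c/z\}\,dz=c+c\ln(n/c).
\]
The last claim follows from Lemma~\ref{lem:implement} and the fact that
Assumption~\ref{as:sc} implies Assumption~\ref{as:bi}.
\end{proof}

\subsection{Properties and Comparative Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $D=\lfloor\ln(n/2)/\ln(3c\ln^2n)\rfloor$. There is nothing to prove if $D=0$, so
suppose that $D\ge1$ and put $R=\lceil2cD^2\rceil\ge2$. Since $\ln(3c\ln^2n)>1$, we
have $D\le\ln n$ and $R\le3cD^2\le3c\ln^2n$. Hence
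\[
  n_0:=\sum_{d=0}^{D}R^d\le 2R^D\le n .
\]
We use $n_0$ active bidders. Each remaining bidder has only the empty signal and has
constant value $1/c$. Until the last step, ``bidder'' means active bidder.

\medskip
\noindent\textbf{Step 1: A graph of layouts.}
A \emph{layout} is a vector $\pi\in\{0,\dots,D\}^{n_0}$ with exactly $R^d$
coordinates equal to $d$ for each $d$. We call $\pi_i$ the depth of bidder $i$. Let
$\mathbf e_i$ be the $i$th unit vector. For $d<D$, a \emph{junction of type $d$} is a
vector $y=\pi+\mathbf e_i$, where $\pi$ is a layout with $\pi_i=d$. It has $R^d-1$
coordinates equal to $d$ and $R^{d+1}+1$ coordinates equal to $d+1$, so its type is
well defined.

Form a bipartite graph on layouts and junctions. For each layout $\pi$ and each $i$
with $\pi_i<D$, join $\pi$ to $\pi+\mathbf e_i$ by an edge with \emph{owner} $i$ and
\emph{type} $\pi_i$. The neighbors of a junction $y$ of type $d$ are the layouts
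$y-\mathbf e_j$ with $y_j=d+1$. Thus $y$ meets exactly $R^{d+1}+1$ edges, all of type
$d$ and with distinct owners. Let $E_i$ be the set of edges owned by $i$.

For a set $F$ of edges, let $\partial F$ be the set of vertices of odd degree in $F$.
Write $\triangle$ for symmetric difference, and fix a layout $\pi^0$. A \emph{state}
is a pair $(z,F)$, where $z$ is a vertex and
$\partial F=\{z\}\triangle\{\pi^0\}$. If $(z,F)$ is a state and an edge $e$ joins $z$
to $z'$, then $(z',F\triangle\{e\})$ is also a state. We say that it is reached by
crossing $e$. Crossing $e$ again returns to $(z,F)$. Let $P$ be the finite set of
states whose vertex is a layout. It contains $(\pi^0,\emptyset)$.

\medskip
\noindent\textbf{Step 2: Signals.}
Let $X_i=\{0,\dots,D\}\times2^{E_i}$. Write $(d,Z)\preceq(d',Z')$ if $d\le d'$ and
$Z\triangle Z'$ consists of exactly one edge of each of the types $d,\dots,d'-1$ and
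no other edges. This relation is reflexive and antisymmetric. It is transitive
because two consecutive comparisons involve disjoint sets of types.

Bidder $i$'s signals are the subsets of $X_i$. A state $(z,F)$ defines the signal
profile $\sigma(z,F)$ with
\[
  \sigma_i(z,F)=\{\xi\in X_i:\ \xi\preceq(z_i,F\cap E_i)\}.
\]
Thus $\sigma_i(z,F)\subseteq\sigma_i(z',F')$ if and only if
$(z_i,F\cap E_i)\preceq(z_i',F'\cap E_i)$. In particular, crossing an edge from a
layout to a junction enlarges the signal of the edge's owner and leaves all other
signals unchanged.

For $q\in P$ and any signal profile $s$, define
\[
  \delta(q,s)=\big|\{k:\ \sigma_k(q)\not\subseteq s_k\}\big| .
\]

\medskip
\noindent\textbf{Step 3: A large increase in depth requires many bidders.}
We claim that for all $q=(\pi,F)$ and $q'=(\pi',F')$ in $P$ and every bidder $i$,
\begin{equation}\label{eq:distance}
  \pi_i'-\pi_i\ \le\ \delta\big(q,\sigma(q')\big).
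\end{equation}
We may assume that $\pi_i'>\pi_i$. Let
$B=\{k:\sigma_k(q)\not\subseteq\sigma_k(q')\}$, so the right side of
\eqref{eq:distance} is $|B|$.

The only vertices of odd degree in $F\triangle F'$ are $\pi$ and $\pi'$. Hence
$F\triangle F'$ contains a simple path from $\pi$ to $\pi'$. Each passage of this
path through a junction of type $d$ is a \emph{swap}. One bidder \emph{sinks} from
depth $d$ to $d+1$, and a different bidder \emph{climbs} from depth $d+1$ to $d$.
Each of them uses an edge of type $d$ that she owns, and the path uses no edge twice.

We first show that every bidder who climbs belongs to $B$. Let $k\notin B$. By the
definition of $\preceq$, the edges of $F\triangle F'$ owned by $k$ have distinct
types, all at least $\pi_k$. Suppose that $k$ climbs from $d+1$ to $d$. She uses an
edge of type $d$, so $\pi_k\le d$. To reach depth $d+1$ she must earlier have sunk
from $d$ to $d+1$, using another of her edges of type $d$. This is a contradiction.

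Number the swaps along the path. Let $h_\tau(d)$ be the number of members of $B$ at
depth at least $d$ just before swap $\tau$. The set of bidders at depth at least $d$
changes only in swaps of type $d-1$. Such a swap removes a member of $B$ from this
set and adds one bidder. Therefore $h_\tau(d)$ is nonincreasing in $\tau$.

For $\pi_i\le d<\pi_i'$, let $\tau_d$ be the first swap in which $i$ sinks from $d$
to $d+1$. These swaps exist, and $\tau_d$ is increasing in $d$. Just before swap
$\tau_d$, the bidder who climbs in it is a member of $B$ at depth exactly $d+1$.
Hence
\[
  h_{\tau_d}(d+1)\ \ge\ 1+h_{\tau_d}(d+2).
\]
If $d+1<\pi_i'$, we also have $h_{\tau_d}(d+2)\ge h_{\tau_{d+1}}(d+2)$. Chaining
these inequalities gives $|B|\ge h_{\tau_{\pi_i}}(\pi_i+1)\ge\pi_i'-\pi_i$, which
proves \eqref{eq:distance}.

\medskip
\noindent\textbf{Step 4: Values.}
Define
\[
  v_i(s)=\frac1c+\max\Big\{0,\ \max_{q=(\pi,F)\in P}\big[D-\pi_i-\delta(q,s)\big]\Big\}.
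\]
Each $\delta(q,s)$ is nonincreasing in $s$, and it changes by at most one when a
single signal changes. Hence $v_i$ is nondecreasing, and
\[
  v_i(s)-v_i(s^{j})\le1\le c\,v_j(s).
\]
So Assumption~\ref{as:bi} holds.

Now evaluate $v_i$ at $\sigma(q')$, where $q'=(\pi',F')\in P$. By
\eqref{eq:distance}, every term of the inner maximum is at most $D-\pi_i'$. The term
$q=q'$ equals this nonnegative number. Therefore
\begin{equation}\label{eq:testvalues}
  v_i\big(\sigma(q')\big)=\frac1c+D-\pi_i' .
\end{equation}
In particular, $\OPT(\sigma(q'))\ge D$.

\medskip
\noindent\textbf{Step 5: Monotone rules have low welfare.}
Let $x$ be any monotone allocation rule, and fix $d<D$. There are $|P|R^d$ pairs
$(q,i)$ with $q=(\pi,F)\in P$ and $\pi_i=d$. Map each pair to the state reached from
$q$ by crossing the edge to $\pi+\mathbf e_i$. By Step~1, every state $\hat q$ in the
image has exactly $R^{d+1}+1$ preimages, and these involve distinct bidders.

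For each preimage $(q,i)$ of $\hat q$, Step~2 and monotonicity give
$x_i(\sigma(q))\le x_i(\sigma(\hat q))$. The numbers $x_i(\sigma(q))$ therefore sum
to at most one over the preimages of $\hat q$. Summing over the image yields
\[
  \frac1{|P|}\sum_{q=(\pi,F)\in P}\ \sum_{i:\,\pi_i=d}x_i\big(\sigma(q)\big)
  \ \le\ \frac{R^d}{R^{d+1}+1}\ \le\ \frac1R .
\]
By \eqref{eq:testvalues}, and because inactive bidders have value $1/c$, the average
welfare of $x$ over the profiles $\sigma(q)$ with $q\in P$ is at most
\[
  \frac1c+\sum_{d=0}^{D-1}\frac{D-d}{R}\ \le\ \frac1c+\frac{D^2}{R}\ \le\ \frac2c .
\]
At one of these profiles, welfare is at most $2/c$ while the optimum is at least $D$.
The approximation factor of $x$ is therefore at least $cD/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rounding}]
For fixed $\theta$ and $\rho$, the score functions are nondecreasing. The first two
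claims follow from Lemmas~\ref{lem:monotone} and~\ref{lem:implement}.

Fix $s$, and write $M=\OPT(s)$ and $\kappa=\kappa(s)$. We may assume that $M>0$. Let
\[
  T=2^{\theta+\lfloor\log_2M-\theta\rfloor}.
\]
The variable $\log_2(M/T)$ is uniform on $[0,1)$, so $T$ has density $1/(z\ln2)$ on
$(M/2,M]$. The bidders whose scores have the highest first coordinate are exactly
those with $v_i(s)\ge T$. Given $\theta$, the bidder $t$ with the highest score is
uniformly distributed among them.

Let $w$ be the winner. We claim that
\begin{equation}\label{eq:margin}
  c\,v_w(s)\ge v_t(s)-T .
\end{equation}
This is clear if $w=t$. Otherwise, since different bidders have different scores,
\eqref{eq:pivotal} gives $\varphi_t(v_t(s^w))<\varphi_t(v_t(s))$. These two scores
have the same second coordinate, so $v_t(s^w)<T$. Assumption~\ref{as:bi} now gives
\eqref{eq:margin}.

For $z<M$, define the positive quantities
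\[
  N(z)=\big|\{i:v_i(s)\ge z\}\big|,
  \qquad
  G(z)=\sum_i\max\{v_i(s)-z,0\}.
\]
The function $G$ is continuous and piecewise linear, with $G'=-N$ outside a finite
set. Given $T=z$, the right side of \eqref{eq:margin} has mean $G(z)/N(z)$. Let
$I=[M/2,3M/4]$. The density of $T$ on $I$ is at least $4/(3M\ln2)$, so
\[
  c\,\E[v_w(s)]\ \ge\ \frac{4}{3M\ln2}\int_I\frac{G(z)}{N(z)}\,dz .
\]
We have $G(M/2)\le\kappa M/2$ and $G(3M/4)\ge M/4$. Hence
\[
  \int_I\frac{N(z)}{G(z)}\,dz=\ln\frac{G(M/2)}{G(3M/4)}\le\ln(2\kappa).
\]
By the Cauchy--Schwarz inequality, the product of the integrals of $G/N$ and $N/G$
over $I$ is at least $(M/4)^2$. It follows that
\[
  c\,\E[v_w(s)]\ \ge\ \frac{4}{3M\ln2}\cdot\frac{M^2}{16\ln(2\kappa)}
  \ =\ \frac{M}{12\ln2\cdot\ln(2\kappa)}\ \ge\ \frac{M}{9\ln(2\kappa)} . \qedhere
\]
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Proposition~\ref{prop:units}]
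Fix the groups and the samples. A bidder can win only in her own group, where the
rule is monotone. The proof of Lemma~\ref{lem:implement} concerns one bidder at a
time, so it shows that the resulting deterministic mechanism is truthful.

Fix $s$ and the groups. With the signals of outsiders held fixed,
Assumption~\ref{as:bi} holds within each group. The factor $\alpha(n,c)$ is
increasing in $n$. By Theorem~\ref{thm:main}, each nonempty group therefore yields
expected welfare at least its highest value divided by $\alpha(n,c)$. (In a group
with one member, that member wins.)

It remains to bound the sum of the group maxima. Let $N(z)$ be the number of bidders
with value at least $z$. The expected number of groups that contain such a bidder is
$f(N(z))$, where $f(a)=k\big(1-(1-1/k)^a\big)$ and $f(0)=0$. On the nonnegative
integers, $f$ is nondecreasing and concave, and $f(k)\ge(1-1/e)k$. Hence
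$f(a)\ge(1-1/e)\min\{a,k\}$. The expected sum of the group maxima is thus
\[
  \int_0^\infty f\big(N(z)\big)\,dz
  \ \ge\ \Big(1-\frac1e\Big)\int_0^\infty\min\{N(z),k\}\,dz .
\]
The last integral is the sum of the $k$ highest values.
\end{proof}

\end{document}
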